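\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\G{\mathcal{G}}
\def\PG{\mathrm{P}_{\mathcal{G}}}
\def\QG{\mathrm{Q}_{\mathcal{G}}}
\def\DI{\mathcal{D}_{\mathrm{I}}}
\def\DII{\mathcal{D}_{\mathrm{II}}}
\def\EI{\mathcal{E}_{\mathrm{I}}}
\def\EII{\mathcal{E}_{\mathrm{II}}}
\def\dI{d_{\mathrm{I}}}
\def\dII{d_{\mathrm{II}}}
\def\cO{\mathcal{O}}
\def\sP{\mathscr{P}}
\def\sK{\mathscr{K}}
\def\sM{\mathscr{M}}
\def\pa{\mathrm{pa}}
\def\fa{\mathrm{fa}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
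\theoremstyle{remark}
\newtheorem{Ex}{Example}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\title{The domains of integrability of the Letac--Massam Wishart distributions and the existence of Bayes estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Type I and Type II Wishart distributions of Letac and Massam have a shape parameter for each clique and each separator of a decomposable graph. Their domains of integrability decide when a prior for a Gaussian graphical model is proper and when a Bayes estimator exists. These domains have been known only for special graphs, or along slices on which the integral can be evaluated. In this paper we characterize both domains for every decomposable graph. Each is an open rational polyhedron, whose inequalities are given by the dimensions of certain families of spaces of polynomial vectors. We compute the inequalities in closed form for Type I on all strongly chordal graphs, and for Type II on all interval graphs and all Ptolemaic graphs. Both types are thereby settled for all banded models and all trees. We then prove that on general decomposable graphs it is as hard to decide divergence as to decide whether a system of polynomial equations has a real solution. Thus, unless $\mathrm{NP}=\exists\R$, no combinatorial list of the same kind covers all graphs. As an application we obtain the exact sample sizes from which the posterior and the Bayes estimators exist.
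\end{abstract}

\section{Introduction}

Bayesian inference for a Gaussian graphical model requires priors on a cone of sparse positive definite matrices. For a decomposable graph $\G$, Letac and Massam \cite{L07} introduced the Type I Wisharts, on the cone $\QG$ of incomplete covariance matrices, and the Type II Wisharts, on the cone $\PG$ of precision matrices. There is a shape parameter $\alpha_j$ for each clique $C_j$ and a shape parameter $\beta_j$ for each separator $S_j$, and this freedom is valuable in high dimensional covariance estimation \cite{R08}. The first question about such a family is when its density has finite mass. For the classical Wishart of order $p$ the answer is $\alpha>(p-1)/2$, the continuous part of the Gindikin set. For the graphical Wisharts the answer tells us how diffuse a proper prior can be, and how many observations an improper prior needs.

The purpose of this paper is to answer this question, which Ben-David and Rajaratnam \cite{BR14} single out as critical for the existence of Bayes estimators. We write $\DI$ and $\DII$ for the sets of all $(\alpha,\beta)$ at which the Type I and Type II integrals converge.

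Earlier work has approached these sets by evaluating the integrals. Letac and Massam studied the subsets $\mathcal{A}\subseteq\DI$ and $\mathcal{B}\subseteq\DII$ on which the integral also depends on the scale parameter in a prescribed way. They treated homogeneous graphs and the 4-path completely, found parts of $\mathcal{A}$ and $\mathcal{B}$ for all other graphs, and conjectured that there were no further parts. Ben-David and Rajaratnam \cite{BR14} disproved the conjecture by a comparison with DAG Wisharts and with the Riesz distributions of Andersson and Klein \cite{A10}. Paths were studied further in \cite{GIM19,GIMO17}, where the Type I part of the conjecture is proved for them. Beyond such special graphs, to our knowledge, convergence has been established only where the integral factorizes along a directed version of $\G$. Those parameters typically lie in proper affine subspaces, while $\DI$ and $\DII$ turn out to be open. We study convergence itself and impose no condition on the dependence on the scale.

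Our central result is Theorem \ref{thm:main}, which describes $\DI$ and $\DII$ for every decomposable graph. We show that the ways in which a matrix can degenerate are encoded by finite dimensional spaces of polynomial vectors that are closed under differentiation. Each family of such spaces contributes one linear inequality, with constant term equal to half the dimension of the family, and these inequalities are necessary and sufficient. The one dimensional spaces contribute
\begin{align}
\sum_{C_j\supseteq B}\alpha_j-\sum_{S_j\supseteq B}\beta_j&>\frac{|B|-1}{2}&&\text{for every complete set $B$ (Type I),}\label{eq:EI}\\
\sum_{C_j\cap B\ne\emptyset}\alpha_j-\sum_{S_j\cap B\ne\emptyset}\beta_j&<-\frac{|B|-1}{2}&&\text{for every connected set $B$ (Type II).}\label{eq:EII}
\end{align}
We prove that \eqref{eq:EI} defines $\DI$ for every strongly chordal graph (Theorem \ref{thm:sc}), and that \eqref{eq:EII} defines $\DII$ for every interval graph and every tree (Theorem \ref{thm:interval} and Corollary \ref{cor:tree}). For Ptolemaic graphs further inequalities appear, and we list them all (Theorem \ref{thm:ptol}). These classes include the banded models and both counterexample graphs of \cite{BR14}. In contrast, Theorem \ref{thm:hard} shows that on general graphs either integral can test whether a matroid is representable over $\R$. This explains why the general answer involves real algebraic geometry.

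Several tools are borrowed. Convergence of integrals of this kind is classically studied by resolution of singularities \cite{At70}, and its translation into dimensions of sets of arcs follows Musta\c{t}\u{a} \cite{M02} and Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM04}. Hall and Johnson \cite{HJ08} used orders of vanishing along arcs to study bounded ratios of principal minors. Other debts are noted where they arise.

Graph theoretic background is collected in \S\ref{sec:pre}, and the two integrals are defined in \S\ref{sec:LM}. The algebraic tools are developed in \S\ref{sec:tools} and yield the general theorem in \S\ref{sec:main}. We derive the closed forms in \S\ref{sec:I} and \S\ref{sec:II} and the hardness theorem in \S\ref{sec:hard}. Bayes estimators are treated in \S\ref{sec:bayes}.

\section{Preliminaries}\label{sec:pre}

We follow the notation of \cite{BR14,L07}. Standard facts on decomposable graphs can be found in \cite{G04,L96}. We write $\N=\{0,1,2,\dots\}$.

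\subsection{Decomposable graphs and set functions}

Throughout, $\G=(V,E)$ is a connected decomposable graph with $p$ vertices. (For a disconnected graph our integrals factor over the components.) Let $C_1,\dots,C_r$ be a perfect order of its cliques, with histories $H_j=C_1\cup\dots\cup C_j$ and separators $S_j=H_{j-1}\cap C_j$, $j\ge2$. Joining each $C_j$ to an earlier clique containing $S_j$, by an edge labeled $S_j$, gives a \emph{junction tree}. The nodes and edges that contain a given vertex form a subtree. We write $\sP$ for the set of cliques and distinct separators, and $\sK$ for the set of complete sets. Complete sets and connected sets are understood to be nonempty.

For $\theta=(\alpha,\beta)\in\R^r\times\R^{r-1}$ and a real function $\ell$ on $\sP$ or on $\sK$, put
\[
\langle\theta,\ell\rangle:=\sum_{j=1}^r\alpha_j\ell(C_j)-\sum_{j=2}^r\beta_j\ell(S_j),\qquad |\ell|:=\langle\mathbf 1,\ell\rangle,
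\]
where all coordinates of $\mathbf 1$ equal one. For a real number $a$ we abbreviate $\theta-a\mathbf 1$ to $\theta-a$. Let $\rho_B(\theta)$ and $\sigma_B(\theta)$ denote the left sides of \eqref{eq:EI} and \eqref{eq:EII}. The nodes and edges of the junction tree that contain a complete set $B$ form a tree. Those that meet a set $B$ form a forest, with one component for each component of the induced graph $\G_B$. Therefore
\begin{equation}\label{eq:euler}
\rho_B(\mathbf 1)=1\quad(B\in\sK),\qquad \sigma_B(\mathbf 1)=\text{the number of components of }\G_B\quad(B\subseteq V).
\end{equation}

Given a labeling $V=\{1,\dots,p\}$, let $\pa(v)$ be the set of neighbors of $v$ larger than $v$, let $pa_v=|\pa(v)|$, and let $\fa(v)=\pa(v)\cup\{v\}$. We use labelings for which every $\fa(v)$ is complete, that is, perfect DAG versions of $\G$. For every function $\ell$ on $\sK$, with $\ell(\emptyset):=0$,
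\begin{equation}\label{eq:tele}
|\ell|=\sum_{v\in V}\bigl(\ell(\fa(v))-\ell(\pa(v))\bigr).
\end{equation}
Indeed, the indicators of $\{A:A\supseteq B\}$, $B\in\sK$, form a basis of the functions on $\sK$. For such an indicator both sides equal one, since only $v=\min B$ contributes on the right.

\subsection{Strongly chordal, interval and Ptolemaic graphs}

A \emph{sun} consists of a complete set $\{v_1,\dots,v_k\}$, $k\ge3$, and vertices $w_1,\dots,w_k$, where $w_i$ is adjacent exactly to $v_i$ and $v_{i+1}$ (indices modulo $k$). A decomposable graph is \emph{strongly chordal} if it has no induced sun. By \cite{AF84,F83}, the vertices of such a graph can be labeled so that
\begin{equation}\label{eq:nest}
\text{for each $v$, the sets $C_j\cap\{v,\dots,p\}$ with $v\in C_j$ form a chain under inclusion.}
\end{equation}
The largest set of this chain is $\fa(v)$, which is therefore complete.

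A graph is an \emph{interval graph} if its cliques can be ordered so that those containing any given vertex are consecutive. Such an order is perfect, with $S_j=C_{j-1}\cap C_j$. Banded models, of constant or varying bandwidth, have interval graphs.

A decomposable graph is \emph{Ptolemaic} if it has no induced \emph{gem}, a gem being a path on four vertices together with a vertex adjacent to all four. Trees and homogeneous graphs are Ptolemaic, as are all graphs whose separators are single vertices. Interval graphs and Ptolemaic graphs are strongly chordal \cite{F83}.

\subsection{The cones of a Gaussian graphical model}

The cone $\PG$ consists of the positive definite matrices $\Omega$ with $\Omega_{uv}=0$ for distinct nonadjacent $u,v$. Write $\Sigma^E$ for the entries of a symmetric matrix $\Sigma$ on the diagonal and on the edges. The cone $\QG$ consists of the $\Sigma^E$ for which every $\Sigma_{C_j}$ is positive definite. The two cones are dual, and $\Omega\mapsto(\Omega^{-1})^E$ is a bijection from $\PG$ to $\QG$ \cite[\S2.1]{L07}. We identify a point of $\QG$ with its completion $\Sigma=\Omega^{-1}$.

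\section{The Letac--Massam integrals for decomposable graphs}\label{sec:LM}

\subsection{Markov ratios and domains of integrability}

The Markov ratio with shape $\theta=(\alpha,\beta)$ is
\[
H_\G(\theta,\Sigma):=\frac{\prod_{j=1}^r\det(\Sigma_{C_j})^{\alpha_j}}{\prod_{j=2}^r\det(\Sigma_{S_j})^{\beta_j}}.
\]
Let $\theta_0$ have coordinates $(|C_j|+1)/2$ and $(|S_j|+1)/2$. The reference measures on $\QG$ and $\PG$ are $\mu_\G=H_\G(-\theta_0,\Sigma)\,d\Sigma^E$ and $\nu_\G=H_\G(\theta_0,\Omega^{-1})\,d\Omega$. For a scale $U\in\QG$, the Type I and Type II integrals are
\[
I(\theta,U):=\int_{\QG}e^{-\tr(\Sigma U^{-1})}H_\G(\theta,\Sigma)\,d\mu_\G,\qquad
J(\theta,U):=\int_{\PG}e^{-\tr(\Omega U)}H_\G(\theta,\Omega^{-1})\,d\nu_\G.
\]
Their finiteness does not depend on $U$. Indeed, by duality the linear forms in the exponent are positive on the closed cone minus the origin, so any two of them have a bounded ratio. A constant factor in the exponent is removed by a dilation, since the rest of the integrand is homogeneous. We write $I(\theta)$ and $J(\theta)$ when $U$ is the identity.

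\begin{definition}
The \emph{domains of integrability} are $\DI:=\{\theta:I(\theta)<\infty\}$ and $\DII:=\{\theta:J(\theta)<\infty\}$. The polyhedra defined by \eqref{eq:EI} and \eqref{eq:EII} are denoted by $\EI$ and $\EII$.
\end{definition}

Thus $\DI$ and $\DII$ are the sets defined by conditions (A1) and (B1) of \cite{BR14}.

\subsection{Gaussian forms of the two integrals}

Let $\mathcal T$ be the space of real $p\times p$ matrices whose $v$th column is supported on $\fa(v)$ for each $v$. These matrices are lower triangular.

\begin{lemma}\label{lem:gauss}
a) If $Y$ is a $p\times p$ matrix of independent $\mathcal N(0,1/2)$ variables, then
\[
I(\theta)=\prod_{v\in V}\pi^{pa_v/2}\,\Gamma\Bigl(\frac{p-pa_v}{2}\Bigr)\cdot\mathbb E\,H_\G(\theta-p/2,\,YY^\top).
\]
b) With $\Sigma=(TT^\top)^{-1}$,
\[
J(\theta)=\int_{\mathcal T}e^{-\tr(TT^\top)}H_\G(\theta,\Sigma)\prod_{v\in V}\det(\Sigma_{\fa(v)})^{1/2}\,dT .
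\]
\end{lemma}

\begin{proof}
a) The law of $(YY^\top)^E$ is hyper Wishart \cite{D93}: its density is the product of the Wishart densities of the clique blocks divided by those of the separator blocks. This law is $c^{-1}e^{-\tr\Sigma}H_\G(\frac p2\mathbf 1,\Sigma)\,\mu_\G$, where $c=\prod_j\Gamma_{|C_j|}(p/2)/\prod_j\Gamma_{|S_j|}(p/2)$ and $\Gamma_k$ is the multivariate gamma function. Apply \eqref{eq:tele} to $\ell(A)=\log\Gamma_{|A|}(p/2)$ to get the stated value of $c$.

b) The map $T\mapsto TT^\top$ is a bijection from the matrices in $\mathcal T$ with positive diagonal onto $\PG$. Its Jacobian is $2^p\prod_vT_{vv}^{pa_v+1}$, and $T_{vv}^{-2}=\det\Sigma_{\fa(v)}/\det\Sigma_{\pa(v)}$ \cite{RO00}. As in \cite[Lemma 8.1]{BR14}, applying \eqref{eq:tele} to $\ell(A)=\frac{|A|+1}{2}\log\det\Sigma_A$ gives
\[
H_\G(\theta_0,\Sigma)=\prod_vT_{vv}^{-pa_v-1}\det(\Sigma_{\fa(v)})^{1/2}.
\]
Hence $d\nu_\G=2^p\prod_v\det(\Sigma_{\fa(v)})^{1/2}\,dT$. Allowing both signs for each column absorbs the factor $2^p$.
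\end{proof}

For a $p\times p$ matrix $Y$ put $\Delta_A(Y):=\det\bigl((YY^\top)_A\bigr)$, with $\Delta_\emptyset=1$. In b), Jacobi's identity gives
\begin{equation}\label{eq:jacobi}
\det\Sigma_A=\Delta_{V\setminus A}(T)/\Delta_V(T).
\end{equation}
So each integrand is a Gaussian density times a product of real powers of homogeneous polynomials. By homogeneity, the integral is finite exactly when that product is locally integrable.

\section{Arcs and systems of polynomial vectors}\label{sec:tools}

Dimensions below are those of real semialgebraic sets \cite{BCR98}. The dimension of a finite union is the largest dimension of a member. If all fibers of a semialgebraic surjection have dimension at least (at most) $k$, then the dimension of the source is at least (at most) $k$ plus that of the target.

\subsection{Local integrability in terms of arcs}

Let $\cO=\R[[t]]$, and let $g_1,\dots,g_m$ be nonzero real polynomials on $\R^d$. For $e\in\N^m$ consider the set of arcs
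\[
X_e:=\{\gamma\in\cO^d:\ \ord_t g_i(\gamma)=e_i\text{ for all }i\}.
\]
For $q>\max e_i$, membership depends only on $\gamma$ modulo $t^q$. The image of $X_e$ in $(\cO/t^q)^d$ is semialgebraic, and its codimension, denoted by $\codim X_e$, does not depend on $q$. The next lemma is a real version of the criterion of \cite{ELM04,M02}, with exponents of either sign.

\begin{lemma}\label{lem:arc}
Let $b\in\R^m$. The function $\prod_i|g_i|^{b_i}$ is locally integrable on $\R^d$ if and only if
\begin{equation}\label{eq:arc}
\codim X_e+b\cdot e>0\qquad\text{for all }e\ne0\text{ with }X_e\ne\emptyset .
\end{equation}
It is enough to check a finite set of vectors $e$ that does not depend on $b$.
\end{lemma}

\begin{proof}
By Hironaka's theorem \cite{H64} there is a proper birational morphism $\pi:M\to\mathbb A^d$ of smooth varieties over $\R$, which is an isomorphism outside the hypersurface $g_1\cdots g_m=0$, such that the preimage of this hypersurface is a divisor with simple normal crossings. Let $E_k$ run over the components of the divisor that have real points. Let $u_k\in\N^m\setminus\{0\}$ list the multiplicities of the $g_i\circ\pi$ along $E_k$, and let $\kappa_k-1$ be the multiplicity of the Jacobian. Near each real point of $M$, all these functions are monomials times units in suitable real coordinates. Since $\pi$ is proper, local integrability is equivalent to
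\begin{equation}\label{eq:div}
\kappa_k+b\cdot u_k>0\qquad\text{for all }k.
\end{equation}

By properness each arc in $X_e$ lifts to a unique real arc on $M$. The orders of contact $n_k$ of the lift with the $E_k$ satisfy $\sum n_ku_k=e$, which leaves finitely many possibilities for $(n_k)$. The real arcs on $M$ with given orders $(n_k)$, if there are any, form a set of codimension $\sum n_k$. Along them the Jacobian has order $j=\sum n_k(\kappa_k-1)$.

We now use the change of variables lemma \cite[Lemma 3.4]{DL99}, which holds over any field of characteristic zero; see also \cite{KP03} for the real case. It states that, for large $q$, the arcs modulo $t^q$ having the same image under $\pi$ as a given arc of Jacobian order $j$ form an affine space of dimension $j$, and agree with that arc modulo $t^{q-j}$. The image of our set therefore has codimension $\sum n_k+j=\sum n_k\kappa_k$. Thus $\codim X_e$ is the minimum of $\sum n_k\kappa_k$ over the vectors $(n_k)$ that occur, and \eqref{eq:div} implies \eqref{eq:arc}.

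Conversely, $E_k$ is smooth and has a real point, so it has a real point lying on no other component. A transversal arc at this point shows that $X_{u_k}\neq\emptyset$ and $\codim X_{u_k}\le\kappa_k$. Hence \eqref{eq:arc} for the finitely many vectors $u_k$ implies \eqref{eq:div}.
\end{proof}

\subsection{Systems of Type I and Type II}

Let $W=\R[z]$ and $\partial=d/dz$. For a subspace $N\subseteq W^V$ and a set $A\subseteq V$, put
\[
N_A:=\{f\in N:\ f_v=0\text{ for all }v\notin A\},\qquad N|_A:=\{(f_v)_{v\in A}:\ f\in N\}.
\]

\begin{definition}\label{def:system}
A \emph{system} is a finite dimensional real subspace $N\subseteq W^V$ with $\partial N\subseteq N$.
\begin{itemize}
\item[a)] It is of \emph{Type I} if $N=N_{C_1}+\dots+N_{C_r}$. Its \emph{Type I profile} is then the function $\ell(A)=\dim N_A$ on $\sK$.
\item[b)] It is of \emph{Type II} if it contains every $f\in W^V$ whose restriction to $C_j$ lies in $N|_{C_j}$ for all $j$. Its \emph{Type II profile} is then the function $\ell(A)=\dim N|_A$ on $\sK$.
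\end{itemize}
\end{definition}

\begin{lemma}\label{lem:glue}
a) A system of either type with profile $\ell$ has dimension $|\ell|$.

b) Let $M_A\subseteq W^A$, $A\in\sP$, be finite dimensional $\partial$-invariant spaces with $M_A|_{A'}=M_{A'}$ whenever $A'\subseteq A$. Then exactly one Type II system satisfies $N|_A=M_A$ for all $A\in\sP$.
\end{lemma}

\begin{proof}
Since $S_j$ lies in an earlier clique, $(N_{C_1}+\dots+N_{C_{j-1}})\cap N_{C_j}=N_{S_j}$. This gives a) for Type I. For b), let $N^{(j)}$ be the space of $f\in W^{H_j}$ whose restriction to $C_i$ lies in $M_{C_i}$ for all $i\le j$. It is the fiber product of $N^{(j-1)}$ and $M_{C_j}$ over $M_{S_j}$. By induction both maps to $M_{S_j}$ are onto, $N^{(j)}$ maps onto each $M_{C_i}$ with $i\le j$, and $\dim N^{(j)}=\dim N^{(j-1)}+\dim M_{C_j}-\dim M_{S_j}$. Taking $N=N^{(r)}$ proves b), and also a) for Type II.
\end{proof}

On a system of dimension $n$ we have $\partial^n=0$, so its entries have degree less than $n$. The systems of a given type and profile $\ell$ therefore form a semialgebraic subset of a real Grassmannian. We denote the dimension of this set by $\dI(\ell)$ or $\dII(\ell)$, according to the type.

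To connect systems with arcs, we make $W$ an $\cO$-module by letting $t$ act as $\partial$. For $Y\in\cO^{p\times p}$ and for a subspace $M\subseteq W^A$, define
\[
N(Y):=\{f\in W^V:\ Y^\top f=0\},\qquad M^\perp:=\{y\in\cO^A:\ y^\top f=0\text{ for all }f\in M\}.
\]

\begin{lemma}\label{lem:dual}
a) For every $A\subseteq V$ we have $\ord_t\Delta_A(Y)=2\dim N(Y)_A$, where both sides may be infinite.

b) Let $M\subseteq W^A$ be finite dimensional and $\partial$-invariant. Then $M^\perp$ is a free $\cO$-module of rank $|A|$, its real codimension in $\cO^A$ is $\dim M$, and $M=\{f:y^\top f=0\text{ for all }y\in M^\perp\}$.
\end{lemma}

\begin{proof}
a) The space $N(Y)_A$ is the kernel on $W^A$ of the matrix formed by the columns of $Y^\top$ indexed by $A$. If this matrix has rank less than $|A|$, both sides are infinite. Otherwise let $t^{k_1},\dots,t^{k_{|A|}}$ be the diagonal of its Smith normal form. The kernel has dimension $\sum k_i$, and this is also the least order of a maximal minor. By the Cauchy--Binet formula, $\Delta_A(Y)$ is the sum of the squares of these minors. The leading terms are positive and cannot cancel.

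b) The pairing $(y,f)\mapsto(y^\top f)(0)$ identifies $\cO^A$ with the real dual of $W^A$. Since $M$ is $\partial$-invariant, its annihilator for this pairing is $M^\perp$. The last two assertions follow, and a submodule of finite codimension in $\cO^A$ is free of full rank.
\end{proof}

\section{The domains of integrability for all decomposable graphs}\label{sec:main}

\begin{Theorem}\label{thm:main}
For every decomposable graph $\G$,
\begin{align*}
\DI&=\bigl\{\theta:\ \langle\theta,\ell\rangle>\tfrac12\dI(\ell)\ \text{ for every Type I profile }\ell\ne0\bigr\},\\
\DII&=\bigl\{\theta:\ \langle\theta,\ell\rangle<-\tfrac12\dII(\ell)\ \text{ for every Type II profile }\ell\ne0\bigr\}.
\end{align*}
In each case finitely many profiles, depending only on $\G$, suffice. In particular both domains are open convex rational polyhedra.
\end{Theorem}

\begin{proof}
We apply Lemma \ref{lem:arc} to the integrands of Lemma \ref{lem:gauss}. For a given profile $\ell$, all sets and maps below depend only on arcs modulo $t^q$ with $q>2|\ell|$, and they are semialgebraic after this truncation.

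\emph{Type I.} Take the polynomials $\Delta_A$, $A\in\sK$, on $\R^{p\times p}$. Let $Y$ be an arc along which they all have finite order, and put $N'(Y):=\sum_jN(Y)_{C_j}$. Then $N'(Y)_A=N(Y)_A$ for all $A\in\sK$, so $N'(Y)$ is a Type I system. By Lemma \ref{lem:dual} a), it has profile $\ell$ if and only if $Y\in X_{2\ell}$.

Fix a Type I system $N$ with profile $\ell$. The condition $N\subseteq N(Y)$ says that all $p$ columns of $Y$ lie in $N^\perp$. It defines a linear space of codimension $p|\ell|$. On this space $\ord_t\Delta_A(Y)\ge2\ell(A)$ for all $A\in\sK$, and $N'(Y)=N$ exactly when all these are equalities. This is a Zariski open condition. It holds when the columns of $Y$ form an $\cO$-basis of $N^\perp$, because then $N(Y)=N$. Thus $Y\mapsto N'(Y)$ maps $X_{2\ell}$ onto the set of Type I systems with profile $\ell$, and every fiber has codimension $p|\ell|$ in the space of all arcs. Hence
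\[
\codim X_{2\ell}=p|\ell|-\dI(\ell).
\]
For the integrand $H_\G(\theta-p/2,YY^\top)$ we have $b\cdot e=2\langle\theta,\ell\rangle-p|\ell|$. So \eqref{eq:arc} reads $2\langle\theta,\ell\rangle-\dI(\ell)>0$.

\emph{Type II.} Take the polynomials $\Delta_V$ and $\Delta_{V\setminus A}$, $A\in\sK$, on $\mathcal T$. Let $T$ be an arc in $\mathcal T$ with $\det T\ne0$. Each equation defining $N(T)$ involves only the coordinates in a complete set $\fa(v)$, so $N(T)$ is a Type II system. Let $\ell$ be its profile. The kernel of restriction to $A$ is $N(T)_{V\setminus A}$, and so
\[
\ord_t\Delta_V(T)=2|\ell|,\qquad \ord_t\Delta_{V\setminus A}(T)=2|\ell|-2\ell(A).
\]
Thus $\ell$ and the vector of orders $e$ determine each other, and $e=0$ corresponds to $\ell=0$.

Fix a Type II system $N$ with profile $\ell$. The condition $N\subseteq N(T)$ says that for each $v$ the $v$th column of $T$ lies in $(N|_{\fa(v)})^\perp$. It defines a linear space of codimension $\sum_v\ell(\fa(v))$. On this space $\ord_t\det T\ge|\ell|$, and $N(T)=N$ exactly when equality holds, which is again a Zariski open condition.

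To see that equality can hold, project $(N|_{\fa(v)})^\perp$ to its $v$th coordinate. The kernel is $(N|_{\pa(v)})^\perp$. Comparing codimensions shows that the image is the ideal $t^{k_v}\cO$, where $k_v=\ell(\fa(v))-\ell(\pa(v))$. We may therefore choose the columns so that $T_{vv}=t^{k_v}$, and then $\ord_t\det T=\sum k_v=|\ell|$ by \eqref{eq:tele}. As before, we conclude that
\[
\codim X_e=\sum_v\ell(\fa(v))-\dII(\ell).
\]
By \eqref{eq:jacobi}, $\det\Sigma_A$ has order $-2\ell(A)$. For the integrand of Lemma \ref{lem:gauss} b) this gives $b\cdot e=-2\langle\theta,\ell\rangle-\sum_v\ell(\fa(v))$. So \eqref{eq:arc} reads $-2\langle\theta,\ell\rangle-\dII(\ell)>0$.

In both cases the finiteness assertion is that of Lemma \ref{lem:arc}.
\end{proof}

\begin{Rem}\label{rem:moment}
The proof allows an extra factor $\det(\Sigma_A)^s$ in the integrand, for $A\in\sK$ and $s\in\R$. One then replaces $\langle\theta,\ell\rangle$ by $\langle\theta,\ell\rangle+s\ell(A)$, and the same finite set of profiles suffices.
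\end{Rem}

\begin{corollary}\label{cor:nec}
For every decomposable graph, $\DI\subseteq\EI$ and $\DII\subseteq\EII$.
\end{corollary}

\begin{proof}
The lines $N=\R f$, where $f$ is a constant vector with support exactly $B$, form a family of dimension $|B|-1$. If $B$ is complete, they are Type I systems with a common profile $\ell$, and $\langle\theta,\ell\rangle=\rho_B(\theta)$. Now let $B$ be connected. If $g$ is a real multiple of $f$ on each clique, then $g$ vanishes outside $B$ and $g_v/f_v$ is constant along the edges of $\G_B$, so $g\in\R f$. The lines are thus Type II systems with a common profile $\ell$, and $\langle\theta,\ell\rangle=\sigma_B(\theta)$.
\end{proof}

\section{Type I Wisharts for strongly chordal graphs}\label{sec:I}

Let $\G$ be strongly chordal and labeled as in \eqref{eq:nest}. For each $v$, extend the chain in \eqref{eq:nest} to a chain
\[
\{v\}=B_{v,0}\subset B_{v,1}\subset\dots\subset B_{v,pa_v}=\fa(v),\qquad |B_{v,k}|=k+1,
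\]
and write $\rho_{v,k}=\rho_{B_{v,k}}(\theta)$. We prove sufficiency of \eqref{eq:EI} by evaluating the integral at the identity. The independent beta variables that we use are familiar from vine constructions of random correlation matrices \cite{J06,LKJ09}, and vines were related to strongly chordal graphs in \cite{ZK22}.

\begin{Theorem}\label{thm:sc}
If $\G$ is strongly chordal, then $\DI=\EI$. This set is already defined by the inequalities $\rho_{v,k}>k/2$, one for each vertex and each edge, and on it
\[
I(\theta)=\prod_{v\in V}\left[\pi^{pa_v/2}\,\Gamma(\rho_{v,0})\prod_{k=1}^{pa_v}\frac{\Gamma\bigl(\rho_{v,k}-\frac k2\bigr)}{\Gamma\bigl(\rho_{v,k}-\frac{k-1}2\bigr)}\right].
\]
\end{Theorem}

\begin{proof}
Let $y_1,\dots,y_p$ be the rows of $Y$ in Lemma \ref{lem:gauss} a). Let $\delta_{v,k}$ be the squared distance from $y_v$ to the span of the $y_u$ with $u\in B_{v,k}\setminus\{v\}$. Put $\xi_{v,0}=\delta_{v,0}$, and $\xi_{v,k}=\delta_{v,k}/\delta_{v,k-1}$ for $k\ge1$.

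Given the rows $y_u$ with $u>v$, these spans are nested and almost surely have dimensions $0,1,\dots,pa_v$. By rotation invariance of $y_v$, the variables $\xi_{v,0},\dots,\xi_{v,pa_v}$ are conditionally independent, with $\xi_{v,0}\sim\mathrm{Gamma}(\frac p2)$ and $\xi_{v,k}\sim\mathrm{Beta}(\frac{p-k}2,\frac12)$ for $k\ge1$. These laws do not depend on the conditioning, so all the $\xi_{v,k}$ are independent.

If $A\in\sP$ and $v\in A$, then $A\cap\{v,\dots,p\}$ is one of the $B_{v,k}$. For a separator this holds because it is the intersection of two cliques. Gram--Schmidt orthogonalization therefore gives $\Delta_A(Y)=\prod_{B_{v,k}\subseteq A}\xi_{v,k}$. With \eqref{eq:euler} we obtain
\[
H_\G(\theta-p/2,YY^\top)=\prod_{v,k}\xi_{v,k}^{\rho_{v,k}-p/2}.
\]
The factor indexed by $(v,k)$ has finite mean if and only if $\rho_{v,k}>k/2$. The mean is then
\[
\frac{\Gamma(\rho_{v,0})}{\Gamma(\frac p2)}\quad(k=0),\qquad
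\frac{\Gamma(\rho_{v,k}-\frac k2)}{\Gamma(\rho_{v,k}-\frac{k-1}2)}\cdot\frac{\Gamma(\frac{p-k+1}2)}{\Gamma(\frac{p-k}2)}\quad(k\ge1).
\]
The terms involving $p$ telescope and cancel those in Lemma \ref{lem:gauss} a), which proves the formula. The inequalities $\rho_{v,k}>k/2$ are among those of \eqref{eq:EI}, so $\EI\subseteq\DI$. Corollary \ref{cor:nec} gives the reverse inclusion.
\end{proof}

\begin{Ex}
Take a sun and attach a pendant edge to each of $v_1,\dots,v_k$. Give every clique the parameter $k$, every separator $\{v_i,v_{i+1}\}$ the parameter $2k-1$, and every separator $\{v_i\}$ the parameter $0$. Then $\rho_B$ equals $1$ for $B=\{v_i,v_{i+1}\}$, equals $2$ for $B=\{v_i\}$, and equals $k$ for all other complete sets. So $\theta\in\EI$. However, the constant vectors supported on $\{v_1,\dots,v_k\}$ with coordinate sum zero form a Type I system with $\langle\theta,\ell\rangle=k(k-1)+k(1-k)=0$. Hence $\theta\notin\DI$.

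It follows that the strongly chordal graphs are the largest class on which $\DI=\EI$, among classes closed under taking connected induced subgraphs and attaching pendant edges.
\end{Ex}

\section{Type II Wisharts for interval graphs and Ptolemaic graphs}\label{sec:II}

For Type II we do not evaluate the integral. We bound the dimensions $\dII(\ell)$ and apply Theorem \ref{thm:main}.

\subsection{Interval graphs}

The idea is to split a system into lines as a vector space, ignoring $\partial$, and then to count the possible actions of $\partial$ against the possible changes of basis. A similar comparison of nilpotent endomorphisms with automorphisms is used in counting representations of quivers \cite{K83}.

\begin{lemma}\label{lem:basis}
Let $\G$ be an interval graph and $N$ a Type II system. Then $N$ has a basis such that, for every $A\in\sP$, the space $N_{V\setminus A}$ is spanned by the basis vectors that vanish on $A$.
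\end{lemma}

\begin{proof}
Order the cliques consecutively. Each vertex then belongs to a block of consecutive terms of the sequence $C_1,S_2,C_2,\dots,S_r,C_r$. For a term $A$ of this sequence, let $L$ and $R$ be the sets of vertices whose blocks lie entirely to its left and entirely to its right. They partition $V\setminus A$, and no clique meets both.

Suppose that $f\in N$ vanishes on $A$. The vector equal to $f$ on $L$ and to zero elsewhere agrees on each clique with $f$ or with $0$, so it lies in $N$. Hence $N_{V\setminus A}=N_L\oplus N_R$. As $A$ runs through the sequence, the spaces $N_L$ form one chain and the spaces $N_R$ form another. Any two chains of subspaces of a finite dimensional space admit a basis such that each member of either chain is spanned by basis vectors; this is the Bruhat decomposition. Such a basis has the required property.
\end{proof}

\begin{lemma}\label{lem:count}
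Let $\G$ be an interval graph, $\ell\ne0$ a Type II profile, and $n=|\ell|$. There are connected sets $B_1,\dots,B_n$ such that
\[
\langle\theta,\ell\rangle=\sum_{i=1}^n\sigma_{B_i}(\theta)\ \text{ for all }\theta,\qquad\text{and}\qquad \dII(\ell)\le\sum_{i=1}^n(|B_i|-1).
\]
\end{lemma}

\begin{proof}
Let $N$ have profile $\ell$, and take a basis $f_1,\dots,f_n$ as in Lemma \ref{lem:basis}. Let $B_i$ be the complement of the union of all $A\in\sP$ on which $f_i$ vanishes. Then $B_i$ contains the support of $f_i$, and $f_i$ vanishes on $A\in\sP$ if and only if $A\cap B_i=\emptyset$. So for $A\in\sP$ the number $\ell(A)$ counts the $B_i$ that meet $A$, and the first identity holds. At $\theta=\mathbf 1$ it says, by \eqref{eq:euler}, that the $n$ nonempty sets $B_i$ have $n$ components in total. Hence each is connected.

Only finitely many tuples $(B_1,\dots,B_n)$ arise as $N$ varies. It remains to show that the systems giving one fixed tuple lie in a set of dimension at most $\sum(|B_i|-1)$. Consider the matrix algebra
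\[
\mathcal R:=\{\tau\in\R^{n\times n}:\ \tau_{ji}=0\text{ unless }B_j\subseteq B_i\}.
\]
After reordering the indices, its elements are block triangular, with one full diagonal block for each distinct set among the $B_i$. An element is nilpotent exactly when its diagonal blocks are. The nilpotent $k\times k$ matrices form a set of dimension $k^2-k$, so the nilpotent elements of $\mathcal R$ form a set of dimension $\dim\mathcal R-n$.

The vector $\partial f_i$ vanishes on each $A\in\sP$ on which $f_i$ vanishes. By the choice of basis it is a combination of those $f_j$ that vanish on all these sets, that is, of the $f_j$ with $B_j\subseteq B_i$. The matrix $F=(f_1,\dots,f_n)$ therefore satisfies $\partial F=F\tau$ with $\tau\in\mathcal R$ nilpotent, and so $F(z)=F(0)e^{z\tau}$.

Let $\mathcal F$ be the set of all polynomial matrices $\Phi e^{z\tau}$ with columns linearly independent over $\R$, where $\tau\in\mathcal R$ is nilpotent and $\Phi$ is a real $p\times n$ matrix whose $i$th column is supported on $B_i$. Then $F\in\mathcal F$, and
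\[
\dim\mathcal F\le\sum_i|B_i|+\dim\mathcal R-n .
\]
For invertible $g\in\mathcal R$ we have $\Phi e^{z\tau}g=(\Phi g)e^{zg^{-1}\tau g}\in\mathcal F$. These matrices are distinct for distinct $g$ and have the same real column span. So every fiber of the column span map on $\mathcal F$ has dimension at least $\dim\mathcal R$. The image of this map thus has dimension at most $\sum_i|B_i|-n$, and it contains all the systems in question.
\end{proof}

\begin{Theorem}\label{thm:interval}
If $\G$ is an interval graph, then $\DII=\EII$.
\end{Theorem}

\begin{proof}
Let $\theta\in\EII$ and let $\ell\neq0$ be a Type II profile. By Lemma \ref{lem:count},
\[
2\langle\theta,\ell\rangle+\dII(\ell)\le\sum_i\bigl(2\sigma_{B_i}(\theta)+|B_i|-1\bigr)<0 .
\]
So $\theta\in\DII$ by Theorem \ref{thm:main}. The converse is Corollary \ref{cor:nec}.
\end{proof}

A connected set meets a run of consecutive cliques together with the separators between them, and for each run only the largest such set matters. So at most $r(r+1)/2$ inequalities are needed.

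\begin{Ex}[Banded models]
Join $u$ and $v$ when $|u-v|\le k$, where $1\le k<p$. Then $r=p-k$ and $C_j=\{j,\dots,j+k\}$. Put $\theta[i,j]=\alpha_i+\dots+\alpha_j-\beta_{i+1}-\dots-\beta_j$. It suffices to consider the sets $B=\{a,\dots,b\}$ with $1\le a\le b\le p$, and we obtain
\begin{align*}
\theta\in\DI&\iff\theta[\max(1,b-k),\,\min(r,a)]>(b-a)/2\quad\text{whenever }b-a\le k,\\
\theta\in\DII&\iff\theta[\max(1,a-k),\,\min(r,b)]<-(b-a)/2\quad\text{for all }a\le b.
\end{align*}
\end{Ex}

\begin{Ex}
The first counterexample in \cite{BR14} has cliques $C_1=\{3,5,6\}$, $C_2=\{4,5,6\}$, $C_3=\{2,6\}$, $C_4=\{1,4\}$, and separators $S_2=\{5,6\}$, $S_3=\{6\}$, $S_4=\{4\}$. The order $C_3,C_1,C_2,C_4$ shows that it is an interval graph. Put $x=\alpha_1+\alpha_2-\beta_2$, $y=\alpha_3-\beta_3$ and $w=\alpha_4-\beta_4$. Then $\DII$ is given by $\alpha_1,\alpha_3,\alpha_4<0$ and
\[
\alpha_2+w<-\tfrac12,\qquad x<-\tfrac12,\qquad x+w<-\tfrac32,\qquad x+y<-\tfrac32,\qquad x+y+w<-\tfrac52 .
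\]
The region of convergence found in \cite{BR14} is the slice $w=-1/2$ of this polyhedron.
\end{Ex}

\subsection{Ptolemaic graphs and trees}

\begin{lemma}\label{lem:laminar}
In a Ptolemaic graph, two separators contained in a common clique are nested or disjoint.
\end{lemma}

\begin{proof}
Suppose $S,S'\subseteq C$, with $x\in S\cap S'$, $a\in S\setminus S'$ and $b\in S'\setminus S$. Remove from the junction tree an edge labeled $S$. Let $C'$ be the end of this edge that is cut off from $C$, and take $u\in C'\setminus S$. Then $u\notin C$, and the neighbors of $u$ in $C$ are exactly the vertices of $S$. Choose $u'$ in the same way for $S'$. The vertices $u,u'$ are distinct, and they are not adjacent, since otherwise $u,a,b,u'$ would be a chordless cycle. So $u,a,b,u'$ is an induced path, and with $x$ it forms a gem.
\end{proof}

For $A\in\sP$, let $\sM(A)$ be the set of maximal members of $\sP$ properly contained in $A$. By the lemma they are pairwise disjoint. Let $n_A$ be the number of vertices of $A$ that lie in none of them. For $h:\sP\to\N$, put
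\[
\bar h(A):=n_A+\sum_{S\in\sM(A)}h(S),\qquad q(h):=\sum_{A\in\sP}h(A)\bigl(\bar h(A)-h(A)\bigr).
\]
Call $h$ \emph{admissible} if it is nondecreasing under inclusion and $h\le\bar h$. By induction an admissible $h$ satisfies $h(A)\le|A|$, so there are finitely many.

\begin{Theorem}\label{thm:ptol}
If $\G$ is Ptolemaic, then
\[
\DII=\bigl\{\theta:\ \langle\theta,h\rangle<-\tfrac12q(h)\ \text{ for every admissible }h\ne0\bigr\}.
\]
\end{Theorem}

\begin{proof}
Let $h\neq0$ be admissible. We choose spaces $M_A\subseteq\R^A$ of constant vectors, in order of increasing $|A|$. Take for $M_A$ any subspace of dimension $h(A)$ in $\R^{n_A}\oplus\bigoplus_{S\in\sM(A)}M_S$ that projects onto each $M_S$. By admissibility these subspaces form a nonempty open subset of a Grassmannian of dimension $h(A)(\bar h(A)-h(A))$. Lemma \ref{lem:glue} now gives a family of Type II systems, of dimension $q(h)$, whose profiles agree with $h$ on $\sP$. One of these finitely many profiles has $\dII(\ell)\ge q(h)$. By Theorem \ref{thm:main}, the stated inequalities are necessary.

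Conversely, let $N$ be a Type II system with profile $\ell\neq0$, and let $n=|\ell|$. For $1\le k\le n$, let $h_k(A)$ be the number of Jordan blocks of $\partial$ on $N|_A$ that have size at least $k$. Then $\ell=\sum_kh_k$ on $\sP$. With $W_n$ the space of polynomials of degree less than $n$, the module $N|_A$ is contained in
\[
\bar M_A:=W_n^{\,n_A}\oplus\bigoplus_{S\in\sM(A)}N|_S,
\]
which has $\bar h_k(A)$ blocks of size at least $k$. The number of such blocks cannot increase on passing to a submodule or a quotient. Hence each $h_k$ is admissible.

Now fix the functions $h_k$, for which there are finitely many choices, and count the possible $N|_A$ given the spaces $N|_S$, $S\in\sM(A)$. We argue as in Birkhoff's count of subgroups \cite{B35}. The space $N|_A$ is the image of an injective homomorphism from a fixed module $M$ into $\bar M_A$, and $\mathrm{Aut}\,M$ acts freely on these homomorphisms without changing the image. Since $\dim\mathrm{Hom}_\cO(\cO/t^a,\cO/t^b)=\min(a,b)$, the possible images form a set of dimension at most
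\[
\dim\mathrm{Hom}_\cO(M,\bar M_A)-\dim\mathrm{End}_\cO(M)=\sum_kh_k(A)\bigl(\bar h_k(A)-h_k(A)\bigr).
\]
The spaces $N|_A$ determine $N$. Summing over $A$, we get $\dII(\ell)\le\sum_kq(h_k)$ for one of the choices of $(h_k)$. Under the stated inequalities,
\[
2\langle\theta,\ell\rangle+\dII(\ell)\le\sum_k\bigl(2\langle\theta,h_k\rangle+q(h_k)\bigr)<0,
\]
and Theorem \ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:tree}
If $\G$ is a tree, then $\DII=\EII$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:interval} we may assume $p\ge3$. The cliques are the edges and the separators are the interior vertices. Let $h\neq0$ be admissible. Extend it to each leaf $v$, with edge $e$, by $h(v)=\min(1,h(e))$. Then $h$ is $0$ or $1$ on vertices, and $\max(h(u),h(v))\le h(e)\le h(u)+h(v)$ for each edge $e=\{u,v\}$. Moreover $q(h)$ is the number of edges with $h(u)=h(v)=h(e)=1$. These edges and the vertices with $h=1$ form a forest; let $B_i$ be its components. Then $q(h)=\sum(|B_i|-1)$, and $h(A)$ is the number of $B_i$ that meet $A$. The inequality for $h$ is therefore a sum of inequalities \eqref{eq:EII}. Together with Corollary \ref{cor:nec} this proves the claim.
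\end{proof}

\begin{Ex}
Let $\G$ be a triangle with a pendant edge at each vertex. Give the triangle the parameter $1/2$, each pendant edge the parameter $a$, and each separator the parameter $0$. The conditions \eqref{eq:EII} reduce to $a<-1$. The function $h$ equal to $2$ on the triangle and to $1$ on the rest of $\sP$ is admissible, with $q(h)=5$ and $\langle\theta,h\rangle=1+3a$. So convergence requires $a<-7/6$, and $\DII\ne\EII$ for this graph.
\end{Ex}

\section{Matroids and the complexity of the general case}\label{sec:hard}

We now show that the general case is of a different nature. We first observe that every product of powers of principal minors occurs in both families.

\begin{lemma}\label{lem:split}
Let $K$ be a set of $m$ elements, $\mathscr F$ a family of nonempty proper subsets of $K$, and $b_A\in\R$ for $A\in\mathscr F\cup\{K\}$. Put
\[
Z(b):=\int_{X\succ0}e^{-\tr X}\det(X)^{b_K-\frac{m+1}2}\prod_{A\in\mathscr F}\det(X_A)^{b_A}\,dX .
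\]
Form a decomposable graph by adding to the complete graph on $K$ one vertex $w_A$ for each $A\in\mathscr F$, in one of the following two ways.
\begin{itemize}
\item[a)] Join $w_A$ to the vertices of $A$. Set $\alpha(K)=b_K$, $\alpha(A\cup\{w_A\})=m$ and $\beta(A)=m-b_A$. Then $I(\theta)=cZ(b)$ with $0<c<\infty$.
\item[b)] Join $w_A$ to the vertices of $K\setminus A$. Set $\alpha(K)=-b_K-\sum_{A\in\mathscr F}b_A$, $\alpha((K\setminus A)\cup\{w_A\})=-1/2$ and $\beta(K\setminus A)=-b_A$. Then $J(\theta)=cZ(b)$ with $0<c<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Fix $X=\Sigma_K$. The entries in row $w_A$ are a vector $x\in\R^A$ and a diagonal entry $s+x^\top X_A^{-1}x$ with $s>0$. The clique $A\cup\{w_A\}$ and the separator $A$ contribute the factor
\[
\det(X_A)^{b_A-1/2}\,s^{m-|A|/2-1}\,e^{-s-x^\top X_A^{-1}x}.
\]
Its integral over $(x,s)$ is a positive constant times $\det(X_A)^{b_A}$.

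b) Label the vertices $w_A$ first and use Lemma \ref{lem:gauss} b). The factor $\det(\Sigma_{\fa(w_A)})^{1/2}$ cancels the factor of the clique containing $w_A$. Also $X:=\Sigma_K^{-1}$ equals $T_KT_K^\top$, where $T_K$ is the $K\times K$ block of $T$. The columns indexed by the $w_A$ therefore integrate to a constant. Since $\det\Sigma_{K\setminus A}=\det X_A/\det X$, the remaining integral is $Z(b)$, by the change of variables in Lemma \ref{lem:gauss} b) for the complete graph on $K$.
\end{proof}

The class $\exists\R$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations with integer coefficients has a real solution. It contains $\mathrm{NP}$. We use two known results.
\begin{itemize}
\item[i)] Deciding whether a matroid of rank three, given by its independent sets, is representable over $\R$ is $\exists\R$-complete. This rests on ideas of Mn\"ev and Shor; see \cite{KMM24} for a full proof.
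\item[ii)] Let $\mathcal S\subset\R^k$ be a compact set defined by sign conditions on polynomials of degree at most $d$, where $d\ge2$. Let $f,g$ be polynomials of degree at most $d$, such that $f$ vanishes at every zero of $g$ in $\mathcal S$. Then $|f|^L\le c|g|$ on $\mathcal S$, for some constant $c$ and some $L\le(8d)^{2(k+7)}$ \cite[Theorem 1]{BM24}.
\end{itemize}

\begin{Theorem}\label{thm:hard}
Fix either type. From a matroid $\mathsf M$ of rank three one can construct in polynomial time a decomposable graph and a shape $\theta$ with coordinates in $\frac12\mathbb Z$, written in binary, such that the integral of that type diverges if and only if $\mathsf M$ is representable over $\R$. Consequently, deciding whether $\theta\notin\DI$ and deciding whether $\theta\notin\DII$ are both $\exists\R$-hard, and in particular $\mathrm{NP}$-hard.
\end{Theorem}

\begin{proof}
Delete the loops of $\mathsf M$ and add one element in general position, labeled $1$. This does not affect representability over $\R$. The ground set $K$ now has $m\ge4$ elements, and every element lies in a circuit together with $1$.

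For a positive definite $K\times K$ matrix $X$ with correlation matrix $R$, write $[A]=\det R_A$, and put $\eta_i=[K]/[K\setminus i]$. The ratio $[A]/[A\setminus i]$ is the variance, under $R$, of coordinate $i$ given the other coordinates in $A$. It is at most one and does not increase as $A$ grows. Hence the numbers
\begin{equation}\label{eq:factors}
[B]\quad(B\text{ a basis}),\qquad\qquad \eta_i\,\frac{[D\setminus i]}{[D]}\quad(D\text{ a circuit},\ i\in D)
\end{equation}
all lie in $(0,1]$. Let $\phi$ be their product, so that each of them is at least $\phi$. Define
\[
L:=(8m^3)^{2(m^2+7)},\qquad \Psi:=\frac{\phi^{L+3}}{\eta_1},\qquad Z:=\int_{X\succ0}e^{-\tr X}\,\Psi(X)^{m^2}\,dX .
\]
Circuits have at most four elements. So $\Psi^{m^2}$ is a product of integer powers of $O(m^4)$ principal minors of $X$, and the exponents have $O(m^2\log m)$ binary digits. By Lemma \ref{lem:split} it suffices to show that $Z=\infty$ exactly when $\mathsf M$ is representable.

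Suppose that $\mathsf M$ is representable, and let $X_0$ be the Gram matrix of a representation. Consider the matrices $X=X_0+\varepsilon Y$, where $0<\varepsilon<1$ and $Y$ is symmetric with all eigenvalues in $(1,2)$. Then $[A]\asymp\varepsilon^{|A|-\operatorname{rank}A}$ for every $A$, with constants independent of $\varepsilon$ and $Y$. Every element lies in a circuit, so $K\setminus i$ has rank three and $\eta_i\asymp\varepsilon$. It follows that all the numbers \eqref{eq:factors} are bounded away from zero, and that $\Psi\asymp1/\varepsilon$. For fixed $\varepsilon$ these matrices fill a region of volume $\asymp\varepsilon^{m(m+1)/2}$, on which $\tr X$ is bounded. Hence $Z\ge c\,\varepsilon^{m(m+1)/2-m^2}$ for all $\varepsilon$, and $Z=\infty$.

Suppose that $\mathsf M$ is not representable. For a circuit $D$ and $i\in D$, the set $D\setminus i$ lies in a basis $B$, so $1\ge[D\setminus i]\ge[B]\ge\phi$. The second number in \eqref{eq:factors} lies between $\phi$ and $1$, and therefore
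\[
[D]\le\eta_i/\phi\qquad\text{and}\qquad\eta_i\le[D]/\phi .
\]
Given $D$, choose $i\in D$ and a circuit $D'$ containing $i$ and $1$. Then
\begin{equation}\label{eq:chain}
[D]\le\eta_i/\phi\le[D']/\phi^2\le\eta_1/\phi^3 .
\end{equation}
Let $f=\prod_B[B]$ and $g=\sum_D[D]$, taken over all bases and all circuits. These are polynomials of degree at most $m^3$ on the compact set of positive semidefinite correlation matrices, which is defined by the nonnegativity of the principal minors. If $g(R)=0$ and $f(R)\ne0$, then vectors with Gram matrix $R$ are dependent on each circuit and independent on each basis, so they represent $\mathsf M$. Hence $f$ vanishes wherever $g$ does. By ii), the bound $f\le1$, and \eqref{eq:chain},
\[
\phi^L\le f^L\le c\,g\le c'\eta_1/\phi^3 .
\]
Thus $\Psi$ is bounded, and $Z<\infty$. The last assertion of the theorem now follows from i).
\end{proof}

\begin{Rem}
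In \S\ref{sec:I} and \S\ref{sec:II} the inequalities are indexed by objects of size polynomial in $p$. These objects can be recognized, and their inequalities written down, in polynomial time. If $\DI$ or $\DII$ had such a description for all decomposable graphs, even with exponentially many inequalities, then a violated inequality would be a short certificate of divergence. Theorem \ref{thm:hard} would give $\mathrm{NP}=\exists\R$.
\end{Rem}

\section{Existence of Bayes estimators}\label{sec:bayes}

Let $x_1,\dots,x_n$ be a sample from $\mathcal N_p(0,\Omega^{-1})$ with $\Omega\in\PG$. Take as prior the possibly improper measure $e^{-\tr(\Omega U)}H_\G(\theta,\Omega^{-1})\,d\nu_\G$, with $U\in\QG$ and $\theta$ arbitrary. By the Bayes estimators of $\Omega$ and $\Sigma$ we mean their posterior means. Define
\[
n_0:=\max_\ell\frac{2\langle\theta,\ell\rangle+\dII(\ell)}{|\ell|},\qquad
n_1:=\max_{\ell,\,v}\frac{2\langle\theta,\ell\rangle+2\ell(\{v\})+\dII(\ell)}{|\ell|},
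\]
where $\ell$ runs over the nonzero Type II profiles and $v$ over $V$. The maxima are attained, because one finite set of profiles serves for all the shapes $\theta-a$, $a\in\R$, in Theorem \ref{thm:main} and Remark \ref{rem:moment}.

\begin{Theorem}\label{thm:bayes}
For every decomposable graph and all data, the following hold.
\begin{itemize}
\item[a)] The posterior is proper if and only if $n>n_0$. The Bayes estimator of $\Omega$ then exists.
\item[b)] The Bayes estimator of $\Sigma$ exists if and only if $n>n_1$. Moreover $n_0<n_1\le n_0+2$.
\item[c)] If $\G$ is an interval graph or a tree, then
\[
n_0=\max_{B\text{ connected}}\bigl(2\sigma_B(\theta)+|B|-1\bigr)\qquad\text{and}\qquad n_1=n_0+2 .
\]
\end{itemize}
\end{Theorem}

\begin{proof}
Since $\det\Sigma=H_\G(\mathbf 1,\Sigma)$, the posterior has the Type II form with shape $\theta-n/2$ and scale $(U+\frac12\sum x_ix_i^\top)^E\in\QG$. As $\langle\theta-n/2,\ell\rangle=\langle\theta,\ell\rangle-n|\ell|/2$, Theorem \ref{thm:main} gives the first claim of a). The entries of $\Omega$ are $O(e^{\varepsilon\tr\Omega})$ for every $\varepsilon>0$, and finiteness does not depend on the scale. This gives the second claim.

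The entries of $\Sigma$ are integrable exactly when all the $\Sigma_{vv}$ are. By Remark \ref{rem:moment} this means $n>n_1$. The bounds on $n_1$ follow from $1\le\max_v\ell(\{v\})\le|\ell|$, and b) is proved.

In c), the value of $n_0$ follows from $\DII=\EII$. For a maximizing set $B$ and $v\in B$, the profile in the proof of Corollary \ref{cor:nec} has $|\ell|=\ell(\{v\})=1$ and $\dII(\ell)\ge|B|-1$. Hence $n_1\ge n_0+2$.
\end{proof}

\section{Closing remarks}

We have characterized the domains of integrability of both Letac--Massam families on every decomposable graph, and with them the sample sizes at which the Bayes estimators exist. On interval graphs and Ptolemaic graphs both domains are given by explicit finite lists of inequalities, and for Type I this extends to all strongly chordal graphs. On a general graph the criterion is exact, but it requires the dimensions of certain real semialgebraic sets, and Theorem \ref{thm:hard} shows that a difficulty of this kind is inherent in the problem. We have not determined whether $\DII$ has a closed form for every strongly chordal graph, nor whether the decision problem remains hard when the clique size is bounded.

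\end{document}
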